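\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\mR}{{\mathbf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The cubic Helmholtz equation in planar periodic media]
{On the cubic Helmholtz equation in planar periodic media}
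\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uncountably many real solutions decaying like $|x|^{-1/2}$ are constructed for the equation
$$
-\Delta u+V(x)u-\lambda u=Q(x)u^3\quad\text{in }\R^2,
$$
where $V$ and $Q$ are bounded and periodic and $\lambda$ lies inside the spectrum of $-\Delta+V$.
For $V=0$, all $\lambda>0$ outside an explicit discrete set are covered. For general $V$, the Fermi
curve is assumed to consist of strictly convex ovals satisfying a transversality condition. The
coefficient $Q$ is arbitrary. The nonlinearity is of long range, and the far field of the solutions
is shown to carry a logarithmic phase.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the cubic Helmholtz equation
\begin{equation}\label{eq:nlh}
-\Delta u-\lambda u=Q(x)u^3,\qquad x\in\R^2,
\end{equation}
with $\lambda>0$, and more generally with
\begin{equation}\label{eq:nls}
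-\Delta u+V(x)u-\lambda u=Q(x)u^3,\qquad x\in\R^2,
\end{equation}
with $\lambda$ inside the spectrum of $H:=-\Delta+V$. The coefficients $V$ and $Q$ are real, bounded
and $\Z^2$-periodic, and we look for real solutions tending to zero at infinity. Each of them gives a
standing wave $e^{-i\lambda t}u(x)$ of the Gross--Pitaevskii equation in an optical lattice. Equation
\eqref{eq:nls} is also the standard model for polarized time-harmonic light in a planar photonic
crystal with Kerr nonlinearity.

When $\lambda$ lies in a spectral gap, localized solutions are obtained variationally (see
\cite{pankov} and the references therein). Inside the spectrum, the known methods need a higher power
$Q(x)|u|^{p-2}u$ than the physical one, $p=4$. In the plane, the dual variational method of Ev\'equoz
and Weth \cite{ew-dual,e-plane} applies for $p>6$. In this range Ev\'equoz \cite{e-periodic} found
infinitely many solutions for periodic $Q\geq0$ and treated asymptotically periodic coefficients, and
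Mandel \cite{m-periodic} proved existence for periodic potentials with positively curved Fermi curves.
The fixed point method of Guti\'errez \cite{gutierrez} covers the cubic equation in dimensions three
and four. Its refinement by Mandel \cite{m-uncountable} gives small planar solutions for
$p>\frac{14}3$, and it reaches $p=4$ only if $Q\in L^s(\R^2)$ with $s<6$. The microlocal method of
Gell-Redman, Hassell, Shapiro and Zhang \cite{ghsz,ghs} needs a nonlinearity of degree larger than five.
For radial coefficients, lower powers are accessible by ODE arguments \cite{ew-real,mmp}. To our
knowledge, none of the existing results provides a decaying solution of \eqref{eq:nlh} for a
nonconstant periodic $Q$.

There are two obstacles. First, solutions are expected to decay like $|x|^{-1/2}$, so that $Qu^2$ is a
long-range potential and $u$ is not asymptotic to a linear wave. Second, the periodic medium reflects
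the waves travelling in certain \emph{Bragg directions}. Formally, each dyadic annulus contributes the
same amount to the reflected far field, which therefore has a logarithmic singularity in the first Born
approximation. We overcome both obstacles and obtain the following result, in which $\hat x=x/|x|$.

\begin{theorem}\label{thm:helmholtz}
Let $Q\in L^\infty(\R^2)$ be $\Z^2$-periodic with mean value $Q_0$, and let $\lambda>0$ satisfy
$\lambda\neq\frac{\pi^2}4|l|^2$ for all $l\in\Z^2$. For every sufficiently small $\eps>0$, equation
\eqref{eq:nlh} has a real strong solution $u\in W^{2,q}(\R^2)$, $4<q<\infty$, with
\begin{equation}\label{eq:size}
\|u\|_\infty=\eps\quad\text{and}\quad |u(x)|\leq C\eps(1+|x|)^{-\frac12}.
\end{equation}
Moreover, there is a continuous function $A\not\equiv0$ on $S^1$ such that, as $|x|\to\infty$,
$$
u(x)=\frac2{|x|^{\frac12}}\re\Bigl[A(\hat x)\exp\Bigl(i\sqrt\lambda|x|
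+\frac{3iQ_0}{2\sqrt\lambda}|A(\hat x)|^2\log|x|\Bigr)\Bigr]+O(|x|^{-\frac23}).
$$
\end{theorem}

In particular, there are uncountably many geometrically distinct solutions. No sign, symmetry,
regularity or smallness of $Q$ is needed. By Kato's theorem \cite{kato}, the exponent $\frac12$ cannot
be increased for any nontrivial solution.

For the equation \eqref{eq:nls}, let $\cF_\lambda$ be the Fermi curve, that is, the set of $k\in\R^2$
for which $H\psi=\lambda\psi$ has a nontrivial solution with $e^{-ik\cdot x}\psi$ periodic.

\begin{theorem}\label{thm:potential}
Let $V,Q\in L^\infty(\R^2)$ be $\Z^2$-periodic, and assume one of the following conditions.
\begin{itemize}
\item[(a)] $\cF_\lambda$ is the disjoint union of the $2\pi\Z^2$-translates of a simple closed curve with
nonvanishing curvature, along which $\lambda$ is a simple Bloch eigenvalue with nonzero gradient, and
$\cF_\lambda\cap\frac\pi2\Z^2=\varnothing$.
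\item[(b)] $\lambda\neq\lambda_*$ lies in the spectrum and is sufficiently close to a spectral edge
$\lambda_*$ which is a nondegenerate extremum of a simple Bloch eigenvalue, where
$\cF_{\lambda_*}=\pm k_0+2\pi\Z^2$ and either $k_0\in\pi\Z^2$ or $k_0\notin\frac\pi2\Z^2$.
\end{itemize}
Then for every sufficiently small $\eps>0$, equation \eqref{eq:nls} has a real strong solution
$u\in W^{2,q}(\R^2)$, $4<q<\infty$, satisfying \eqref{eq:size}.
\end{theorem}

For every $V$, the bottom of the spectrum is an edge as in (b), see \cite{kirsch-simon}. Both theorems
are special cases of Theorem~\ref{thm:main}, which allows any number of ovals and describes the far
field. It also covers asymptotically periodic coefficients $Q=Q_\infty+O(|x|^{-1})$ and higher-order
terms, such as those of the saturable nonlinearity $Q(x)u^3/(1+u^2)$.

The proof (see Section~\ref{sec:existence}) rests on two ideas. We write $u=U+\overline U$ and solve
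\begin{equation}\label{eq:U}
(H-\lambda)U=Q\,(3|U|^2U+U^3)+ih
\end{equation}
with a real, rapidly decreasing $h$. The source $ih$ is invisible in the equation for $u$, and it lets
us take $U$ purely outgoing. Thus no data are prescribed at infinity, where the phase diverges.
Next, we show that the Bragg reflections are harmless if the far field of $U$ vanishes in the Bragg
directions. These are finitely many odd conditions, and we meet them by the Borsuk--Ulam theorem, which
requires no nondegeneracy.

The estimates of Section~\ref{sec:linear} borrow several known tools. Combining a slowly growing
Sobolev bound with a uniform pointwise bound goes back to Hayashi and Naumkin \cite{hayashi-naumkin},
and our derivation of the asymptotic equation is a stationary form of the testing by wave packets of
Ifrim and Tataru \cite{ifrim-tataru}. The Sobolev bound is a first-order module regularity in the sense
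of \cite{hmv,ghsz}. The Bragg terms are treated by a singular normal form in the spirit of Shatah
\cite{shatah}.

\section{Some preliminary results}\label{sec:prelim}
We write $\jp x=1+|x|$, $D=-i\nabla$, $x\wedge y=x_1y_2-x_2y_1$, $\Omega=(0,1)^2$ and
$\Lambda=2\pi\Z^2$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on the equation and on
fixed cut-off functions, but never on the parameters $T$, $\rho$, $\eps$ used below. Our first
assumption describes the Fermi curve in the extended zone scheme, so that its branches may cross
modulo $\Lambda$.

\begin{itemize}
\item[(F1)] There are $n\geq1$ smooth simple closed curves $\Gamma_j\subset\R^2$ with nonvanishing
curvature, bounded neighborhoods $O_j$ of $\Gamma_j$, and smooth maps $E_j:O_j\to\R$ and
$O_j\ni k\mapsto p_j(\cdot,k)\in L^\infty(\R^2/\Z^2)$ such that $\nabla E_j\neq0$,
$\Gamma_j=E_j^{-1}(\lambda)$, and $\psi_j(x,k):=e^{ik\cdot x}p_j(x,k)$ solves $H\psi_j=E_j(k)\psi_j$.
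For each $k\in\R^2$, the functions $\psi_j(\cdot,k')$ with $1\leq j\leq n$ and
$k'\in O_j\cap(k+\Lambda)$ are orthonormal in $L^2(\Omega)$, and those with $k'\in\Gamma_j$ span the
solutions of $H\psi=\lambda\psi$ for which $e^{-ik\cdot x}\psi$ is periodic.
\end{itemize}

For $\omega\in S^1$, let $k_j(\omega)\in\Gamma_j$ and $c_j(\omega)>0$ be determined by
$\nabla E_j(k_j(\omega))=c_j(\omega)\omega$. The map $k_j:S^1\to\Gamma_j$ is a diffeomorphism, and its
angular derivative $k_j'(\omega)$ is orthogonal to $\omega$. Hence
$$
\phi_j(x):=x\cdot k_j(\hat x)\quad\text{satisfies}\quad\nabla\phi_j(x)=k_j(\hat x).
$$
A \emph{combination} is an expression $\kappa=k_{j_1}\pm k_{j_2}+k_{j_3}+l$ with $l\in\Lambda$. We call
it \emph{trivial for $j$} if the sign is minus, $l=0$, and $(j_1,j_3)$ equals $(j,j_2)$ or $(j_2,j)$.
In this case $\kappa=k_j$.

\begin{itemize}
\item[(F2)] If $\kappa$ is not trivial for $j$ and $\kappa(\omega)\in\Gamma_j$, then
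$\nabla E_j(\kappa(\omega))\cdot\kappa'(\omega)\neq0$.
\end{itemize}

The directions $\omega$ which occur in (F2) form a finite set $\cB\subset S^1$, the set of
\emph{Bragg directions}.

\begin{lemma}\label{lem:examples}
The assumptions of Theorem~\ref{thm:helmholtz} (with $V=0$), as well as those of
Theorem~\ref{thm:potential}, imply {\rm(F1)} and {\rm(F2)}.
\end{lemma}
\begin{proof}
For $V=0$, take $n=1$, $E_1=|k|^2$ and $p_1=1$. The combinations parametrize the circles with center
$l\in\Lambda$ and radius $\sqrt\lambda$ or $3\sqrt\lambda$. A nontrivial one is tangent to $\Gamma_1$
only if $|l|\in\{2\sqrt\lambda,4\sqrt\lambda\}$, which is excluded.

In the cases (a) and (b), (F1) follows from analytic perturbation theory, since complex line bundles
over an annulus are trivial. In case (a), $k_1+l$ misses $\Gamma_1$ for $l\neq0$. If $3k_1+l$ is tangent
to $\Gamma_1$ at the parameter $\omega$, then $3k_1(\omega)+l=k_1(\pm\omega)$. Since the band functions
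are even, $k_1(-\omega)\equiv-k_1(\omega)$ modulo $\Lambda$. Thus $4k_1(\omega)\in\Lambda$, which is
excluded. Case (b) with $k_0\in\pi\Z^2$ is contained in (a). If $k_0\notin\frac\pi2\Z^2$, we have $n=2$
and $k_{1,2}(\omega)=\pm k_0+t\xi(\omega)+o(t)$, where $t=|\lambda-\lambda_*|^{1/2}$ and $\xi$
parametrizes a centered ellipse. As $2k_0,4k_0\notin\Lambda$, a combination can meet $\Gamma_j$ for
small $t$ only if $l=0$ and the three centers combine to the center of $\Gamma_j$. With the minus sign
it is then trivial. With the plus sign it equals $\pm k_0+3t\xi+o(t)$ and misses $\Gamma_j$.
\end{proof}

From now on we assume (F1) and (F2). A function $G>0$ is called a \emph{weight} if
$G(y)\leq C\jp{x-y}^CG(x)$ for all $x,y$. For families of weights, $C$ is understood to be uniform. Sums,
products and real powers of weights are weights. A linear operator $K$ is called \emph{local} if
$$
|Kg(x)|\leq C_N\sup_y\jp{x-y}^{-N}|g(y)|\quad\text{for every }N.
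$$
If $|g|\leq G$ for a weight $G$, it follows that $|Kg|\lesssim G$. Fourier multipliers with symbols in
$C_c^\infty$ are local.

Fix real functions $\chi_j,\tilde\chi_j,m_j\in C_c^\infty(O_j)$ with $\chi_j=1$ near $\Gamma_j$,
$\tilde\chi_j=1$ on $\supp\chi_j$, and $m_j=E_j-\lambda$ near $\supp\tilde\chi_j$. We set
$$
P_jg(x)=\frac1{4\pi^2}\int\chi_j(k)\widehat g(k)\psi_j(x,k)\,dk,\qquad
R_j=\tilde\chi_j(D)(m_j(D)-i0)^{-1}.
$$
The kernel of $P_j$ is $O(\jp{x-y}^{-N})$ for all $N$, so $P_j$ and its adjoint $P_j^*$ are local. We
have $P_je^{ik\cdot x}=\chi_j(k)\psi_j(x,k)$ and, for bounded periodic $b$,
\begin{equation}\label{eq:Pstar}
P_j^*(e^{ik\cdot x}b)=\sum_{l\in\Lambda}\chi_j(k+l)\,e^{i(k+l)\cdot x}
\int_\Omega e^{ik\cdot y}b(y)\overline{\psi_j(y,k+l)}\,dy.
\end{equation}
The kernel of $R_j$ is bounded (see the proof of Lemma~\ref{lem:basic}). Let $Y$ be the space of complex
functions with $\|F\|_Y:=\|\jp x^3F\|_\infty<\infty$. A \emph{Herglotz wave} is a function
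\begin{equation}\label{eq:herglotz}
\varphi(x)=\sum_j\int_{\Gamma_j}g_j(k)\psi_j(x,k)\,ds(k),\qquad g_j\in C^\infty(\Gamma_j).
\end{equation}

\begin{lemma}\label{lem:resolvent}
There is a local operator $S$ such that $\mR:=\sum_jP_jR_jP_j^*+S$ is bounded from $Y$ to $L^\infty$ and
satisfies $(H-\lambda)\mR F=F$. The real Herglotz waves form a space of infinite dimension, and each of
them equals $2\re\mR(ih)$ for some real $h\in Y$.
\end{lemma}
\begin{proof}
We use the Floquet transform (see \cite{kuchment}), which decomposes $H$ into operators $H(k)$ in
$L^2(\Omega)$. On the fiber over $k$, the operator $\sum_jP_jP_j^*$ acts as
$\Theta(k)=\sum_j\sum_{l\in\Lambda}\chi_j(k+l)^2\Pi_j(k+l)$, where $\Pi_j(k')$ is the orthogonal
projection onto $\psi_j(\cdot,k')$. Given $k_*$, let $\Pi(k)$ be the sum of those $\Pi_j(k+l)$ for which
$k_*+l\in\Gamma_j$. For $k$ near $k_*$, (F1) shows that $H(k)-\lambda+\Pi(k)$ is invertible and that
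$\Pi(k)(1-\Theta(k))=0$. Therefore
$$
S(k):=(H(k)-\lambda)^{-1}(1-\Theta(k))=(H(k)-\lambda+\Pi(k))^{-1}(1-\Theta(k))
$$
extends across $\cF_\lambda$ to a smooth $\Lambda$-periodic family of operators from $L^2(\Omega)$ to
$H^2(\Omega)\subset L^\infty(\Omega)$. Its Fourier coefficients decay rapidly, so it defines a local
operator $S$ with $(H-\lambda)S=1-\sum_jP_jP_j^*$. Since $(H-\lambda)P_j=P_jm_j(D)$, the first claim
follows.

Define $\mR^-$ in the same way, with $+i0$ in place of $-i0$. With $\lambda\pm i\tau$ in place of
$\lambda$, the construction gives $(H-\lambda\mp i\tau)^{-1}$. Letting $\tau\to0^+$, we see that
$\mR^-h=\overline{\mR h}$ for real $h$. Thus $i(\mR-\mR^-)$ commutes with complex conjugation and maps
a real $h$ to $2\re\mR(ih)$. For rapidly decreasing $h$,
$$
i(\mR-\mR^-)h=-\frac1{2\pi}\sum_j\int_{\Gamma_j}\widehat{P_j^*h}(k)\,\psi_j(\cdot,k)\,
\frac{ds(k)}{|\nabla E_j(k)|}.
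$$
If $h=\sum_jP_jh_j$ with $\widehat h_j\in C_c^\infty$, then $\widehat{P_j^*h}=\widehat h_j$ on $\Gamma_j$,
by orthonormality. Hence all Herglotz waves arise in this way, and it remains to take real parts.
\end{proof}

The next lemma allows us to freeze the phase and the amplitude of a wave.

\begin{lemma}\label{lem:freeze}
Let $K$ be local, and let $\Psi(x)=x\cdot\kappa(\hat x)$ for a combination $\kappa$. Let $b(y,\omega)$ be
bounded, and Lipschitz in $\omega$ uniformly in $y$. If $|\nabla f|+\jp x^{-1}|f|\leq G$ for a weight
$G$, then for $x\neq0$ and $\omega=\hat x$,
$$
K\bigl(e^{i\Psi(y)}b(y,\hat y)f(y)\bigr)(x)
=f(x)\,K\bigl(e^{i\kappa(\omega)\cdot y}b(y,\omega)\bigr)(x)+O(G(x)).
$$
\end{lemma}
\begin{proof}
We have $|\hat y-\omega|\lesssim\jp{x-y}/\jp x$. Since $\kappa'(\theta)\perp\theta$ on $S^1$,
$$
|\Psi(y)-\kappa(\omega)\cdot y|\lesssim|y|\,|\hat y-\omega|^2\lesssim\jp{x-y}^3/\jp x.
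$$
Thus $e^{i\Psi(y)}b(y,\hat y)f(y)-e^{i\kappa(\omega)\cdot y}b(y,\omega)f(x)=O(\jp{x-y}^CG(x))$.
\end{proof}

\section{Estimates for outgoing waves}\label{sec:linear}
In this section $j$ is fixed and omitted from the notation. We write $v=\nabla m$ and
$\nabla_\phi u=e^{i\phi}\nabla(e^{-i\phi}u)$, and we fix
$$
\delta=\tfrac1{100},\qquad\sigma=\tfrac25-4\delta=\tfrac9{25}.
$$
What matters is that $\sigma>\frac13$. Let $\vartheta(\omega)=\min\{1,\dist(\omega,\cB)\}$, with
$\vartheta=1$ if $\cB=\varnothing$, and set
$$
w(x)=\bigl(\vartheta(\hat x)+\jp x^{-\frac12}\bigr)^\sigma.
$$
We use a standard partition of unity $\eta_T$, $T=1,2,4,\dots$, subordinate to $\cA_1=\{|x|\leq2\}$ and
$\cA_T=\{T/2\leq|x|\leq2T\}$, with $\eta_1=1$ on $B_1$. Furthermore, let
\begin{gather*}
\|g\|_*=\sup_{x\in\R^2,\,r>0}r^{-\frac12}\|g\|_{L^2(B_r(x))},\qquad
\cM g=\bigl(\jp\cdot^{-4}*|g|^2\bigr)^{\frac12},\\
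g^\sharp(x)=\sup_y\jp{x-y}^{-4}|g(y)|,\qquad [g]=\bigl\|\jp x^{1-\delta}g^\sharp\bigr\|_*.
\end{gather*}
The following facts are elementary. The norm $\|g\|_*$ is equivalent to $\sup_T\|1_{\cA_T}g\|_*$. We
have $\|\cM g\|_*\lesssim\|g\|_*$ and $[\jp x^{-3/2}]<\infty$. Convolution of $g$ with a rapidly
decreasing kernel is $O(\cM g)$.

A weight $G$ is called \emph{admissible} if $G\geq\jp x^{-3/2}$ and $\|\jp x^{1-\delta}G\|_*\lesssim1$.
In terms of the weights $\tau_T=\jp{\dist(x,\cA_T)}^{-10}$, this implies
\begin{equation}\label{eq:G}
G\lesssim\jp x^{-1+\delta}\quad\text{and}\quad\|\jp{x/T}^2\tau_TG\|_2\lesssim T^{-\frac12+\delta}.
\end{equation}
We consider two kinds of sources $g\in L^1(\R^2)$, for an admissible $G$. A \emph{remainder} satisfies
$|g|\lesssim\jp x^{-1}G$. A \emph{wave} is a function $g=e^{i\Psi}f$, where
$\Psi(x)=x\cdot\kappa(\hat x)$ for a combination $\kappa$, $f=0$ on $B_1$, and
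\begin{equation}\label{eq:wave}
|f|\lesssim\jp x^{-\frac32}w^3,\qquad|\nabla f|\lesssim\jp x^{-1}w^2G.
\end{equation}
The wave is called trivial if $\kappa$ is trivial for $j$.

For $\beta\in C_c^\infty$ supported in $\supp\tilde\chi$, let $R_\beta=\beta(D)(m(D)-i0)^{-1}$. Given an
axis in $S^1$, let $\cC(\alpha)$ be the closed cone of half-angle $\alpha$ around it. We call $\beta$
\emph{directed} if $v\in\cC(\frac\pi{16})$ on $\supp\beta$ for some axis. Finally, let
$L=x\wedge v(D)$. Part (i) of the next lemma is the classical estimate of Agmon and H\"ormander
\cite{agmon-hormander}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] If $\nu\in S^1$ and $\nu\cdot v\neq0$ on $\supp\beta$, then
$$
\|R_\beta g\|_*\lesssim\int_\R\|g\|_{L^2(\{x\cdot\nu=t\})}\,dt.
$$
For every $\beta$ and $T$, we have $\|R_\beta g\|_*\lesssim T^{\frac12}\|\jp{x/T}g\|_2$.
\item[(ii)] With $\beta'=i(v_2\partial_1-v_1\partial_2)\beta$, we have
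$$
LR_\beta g=R_\beta Lg+R_{\beta'}g=R_{\beta v_2}(x_1g)-R_{\beta v_1}(x_2g)+R_{\beta'}g.
$$
\item[(iii)] If $\beta$ is directed, the kernel of $R_\beta$ and its gradient decrease rapidly outside
$\cC(\frac\pi8)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may take $\nu=(1,0)$. Near a point of $\Gamma\cap\supp\beta$, the function $m(\xi)$ is a
nonvanishing multiple of $\xi_1-a(\xi_2)$ with a smooth $a$. The Fourier transforms of $(s\mp i0)^{-1}$
are bounded, so $\int e^{it\xi_1}\beta(\xi)(m(\xi)-i0)^{-1}d\xi_1$ is bounded uniformly in $t$ and
$\xi_2$. By Plancherel's theorem in $x_2$, the right-hand side in (i) controls
$\sup_t\|R_\beta g(t,\cdot)\|_2$, and hence $\|R_\beta g\|_*$. The second bound follows by a partition
of $\beta$ and the Cauchy--Schwarz inequality.

(ii) On the Fourier side, $L$ is the divergence-free vector field $i(v_2\partial_1-v_1\partial_2)$,
which annihilates $m$.

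(iii) The kernel is a multiple of $\int_0^\infty\int e^{i(z\cdot\xi-tm(\xi))}\beta(\xi)\,d\xi\,dt$. For
$z\notin\cC(\frac\pi8)$ we have $|z-tv(\xi)|\gtrsim|z|+t$, and we integrate by parts in $\xi$.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $\beta$ be directed, and let $g\in L^1$ satisfy $|g|\lesssim\jp x^{-3/2}$. Set $g_T=\eta_Tg$ and
$u_T=R_\beta g_T$. If
\begin{equation}\label{eq:dyadic}
T\|u_T\|_*+\|Lu_T\|_*\lesssim T^\delta\quad\text{for all }T,
\end{equation}
then $[\nabla_\phi R_\beta g]\lesssim1$. If $\supp g\subset\cC(\frac\pi8)$, the factor $T$ on the left of
\eqref{eq:dyadic} may be omitted.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:pointwise}
|\nabla_\phi u_T|\lesssim\frac{T\cM u_T+\cM Lu_T}{T+|x|}+\frac{T^{\frac12}}{(T+|x|)^2},
\end{equation}
without the factor $T$ in front of $\cM u_T$ if $\supp g\subset\cC(\frac\pi8)$.

Let first $x$ belong to $Z=\{x\in\cC(\frac\pi4):|x|\geq T/4\}$, and put $\omega=\hat x$. For $\xi$ near
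$\supp\beta$ we have $\omega\cdot v(\xi)>0$. Hence $m(\xi)$ and $\omega\wedge v(\xi)$ vanish
simultaneously only at $\xi=k(\omega)$. There their gradients are independent, because $\Gamma$ has
nonzero curvature. Consequently,
$$
\xi-k(\omega)=a_1(\omega,\xi)\,m(\xi)+a_2(\omega,\xi)\;\omega\wedge v(\xi)\quad\text{near }\supp\beta,
$$
with smooth vector functions $a_1,a_2$ having compact support in $\xi$. We apply these multipliers to
$u_T$, with $\omega$ frozen, and evaluate at $x$. The left-hand side gives $-i\nabla_\phi u_T(x)$. The
first term on the right gives $a_1(\omega,D)\beta(D)g_T(x)=O(T^{1/2}(T+|x|)^{-2})$, by locality. The
second is $O(|x|^{-1}(\cM Lu_T+\cM u_T)(x))$, since
$$
|x|\,\omega\wedge v(D)u_T(y)=Lu_T(y)+(x-y)\wedge v(D)u_T(y).
$$

Now let $x\notin Z$. Suppose that $|x|\geq CT$ with $C$ large, or that $T\geq2$ and
$\supp g\subset\cC(\frac\pi8)$. Then $x-y\notin\cC(\frac\pi8)$ and $|x-y|\gtrsim T+|x|$ for all
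$y\in\supp g_T$. So \eqref{eq:pointwise} follows from Lemma~\ref{lem:basic}(iii) and
$\|g_T\|_1\lesssim T^{1/2}$. In the remaining case, $|\nabla_\phi u_T|\lesssim\cM u_T$ suffices, and this
holds because $\widehat u_T$ is supported in $\supp\beta$. The claim is proved.

The right-hand side of \eqref{eq:pointwise} changes at most by a factor $\jp{x-y}^3$ between $x$ and $y$.
It therefore also bounds $(\nabla_\phi u_T)^\sharp$. Summing over $T$, we find for every dyadic $T'$
$$
\|1_{\cA_{T'}}(\nabla_\phi R_\beta g)^\sharp\|_*\lesssim\sum_T\frac{T^\delta}{T+T'}+\frac1{T'}
\lesssim(T')^{\delta-1}.\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:resolvent}
If $g$ is a remainder or a wave, then $[\nabla_\phi Rg]\lesssim1$.
\end{proposition}
\begin{proof}
Let $g$ be a remainder. By \eqref{eq:G}, $|g|\lesssim\jp x^{-3/2}$ and
$\|g_T\|_2\lesssim T^{-3/2+\delta}$. We split $\tilde\chi$ into finitely many directed symbols. For each
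of them, \eqref{eq:dyadic} follows from Lemma~\ref{lem:basic}(i) and (ii).

Let $g=e^{i\Psi}f$ be a wave. By a partition of unity on $S^1$, it suffices to treat, for each
$\omega_0\in S^1$, the waves supported in a sufficiently narrow cone around $\omega_0$. Choose
$\beta_0\in C_c^\infty$ with small support and equal to $1$ near $\kappa(\omega_0)$. Take the cone so
narrow that $\beta_0(\kappa(\hat x))=1$ on it. By Lemma~\ref{lem:freeze}, $g-\beta_0(D)g$ is a remainder.
It remains to estimate $R_\beta g$ for the directed symbol $\beta=\tilde\chi\beta_0$. There are three
cases.

{\bf Case 1}: $\kappa(\omega_0)\notin\Gamma$. We may assume that $\supp\beta$ misses $\Gamma$. Then
$R_\beta$ and $\nabla R_\beta$ are local, so $|\nabla_\phi R_\beta g|\lesssim\jp x^{-3/2}$.

{\bf Case 2}: $\kappa$ is trivial. We take $\omega_0$ as the axis, so that
$\supp g\subset\cC(\frac\pi8)$. Lemma~\ref{lem:freeze} gives
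$$
v(D)g_T=c(\hat x)\,\hat x\,g_T+O(T^{-1}\tau_TG).
$$
As $x\wedge\hat x=0$, we get $|Lg_T|\lesssim\jp{x/T}\tau_TG$. Also $\|g_T\|_2\lesssim T^{-1/2}$. By
Lemma~\ref{lem:basic} and \eqref{eq:G}, $\|u_T\|_*+\|Lu_T\|_*\lesssim T^\delta$, and
Lemma~\ref{lem:dyadic} applies.

{\bf Case 3}: $\kappa$ is nontrivial and $\kappa(\omega_0)\in\Gamma$, so that $\omega_0\in\cB$. Let
$\nu\perp\omega_0$ be a unit vector. Since $\kappa'(\omega_0)$ is parallel to $\nu$, (F2) allows us to
assume that $\nu\cdot v\neq0$ on $\supp\beta$. Set
$$
d(x)=m(\kappa(\hat x)),\qquad\varrho(x)=T^{-1}|x\cdot\nu|+T^{-\frac12}.
$$
The function $\varrho$ is a weight. On $\supp g_T$ we have $w\lesssim\varrho^\sigma$, and
$|d|+T^{-1/2}$ is comparable to $\varrho$, again by (F2). We introduce
$$
\tilde f_T=\frac{d}{d^2+T^{-1}}\,\eta_Tf.
$$
From \eqref{eq:wave} we obtain $|\tilde f_T|\lesssim T^{-3/2}\varrho^{3\sigma-1}\lesssim T^{-3/2}$ on
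$\cA_T$, and
$$
|\nabla\tilde f_T|+\jp x^{-1}|\tilde f_T|+|\eta_Tf-d\tilde f_T|\lesssim
G_T:=\tau_T\bigl(T^{-1}\varrho^{2\sigma-1}G+T^{-\frac52}\varrho^{3\sigma-2}\bigr).
$$
Lemma~\ref{lem:freeze} yields $g_T=m(D)(e^{i\Psi}\tilde f_T)+O(G_T)$. The first term contributes
$\beta(D)(e^{i\Psi}\tilde f_T)$ to $u_T$, and the norm $\|\cdot\|_*$ of this function is $O(T^{-1})$. For
the second term, the Cauchy--Schwarz inequality and \eqref{eq:G} give
\begin{align*}
\int_\R\|G_T\|_{L^2(\{x\cdot\nu=t\})}\,dt
&\lesssim T^{-\frac32+\delta}\Bigl(\int_\R\frac{|t/T|^{4\sigma-2}}{\jp{t/T}^2}\,dt\Bigr)^{\frac12}
+T^{-2}\int_\R\frac{|t/T|^{3\sigma-2}}{\jp{t/T}^2}\,dt\\
&\lesssim T^{-1+\delta}.
\end{align*}
Both integrals converge because $\sigma>\frac13$. By Lemma~\ref{lem:basic}(i),
$\|u_T\|_*\lesssim T^{-1+\delta}$. The same argument applies with $x_1f/T$ or $x_2f/T$ in place of $f$,
and with $\beta v_1$, $\beta v_2$ or $\beta'$ in place of $\beta$. Thus Lemma~\ref{lem:basic}(ii) gives
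$\|Lu_T\|_*\lesssim T^\delta$, and \eqref{eq:dyadic} holds.
\end{proof}

We turn to pointwise bounds. To a smooth function $u$ we associate its \emph{profile}
$\gamma=|x|^{1/2}e^{-i\phi}u$.

\begin{lemma}\label{lem:holder}
If $\|u\|_*<\infty$ and $[\nabla_\phi u]\lesssim1$, then $|u|\lesssim\jp x^{-1/2+\delta}$ and
\begin{equation}\label{eq:holder}
|\gamma(x)-\gamma(y)|\lesssim T^\delta\Bigl(\frac{|x-y|}T\Bigr)^{\frac12}
\quad\text{for }T\geq1\text{ and }\tfrac T2\leq|x|,|y|\leq4T.
\end{equation}
\end{lemma}
\begin{proof}
By Morrey's lemma \cite[Theorem 7.19]{gilbarg-trudinger}, the $C^{1/2}$ seminorm of $e^{-i\phi}u$ is
$O(1)$ on $B_4$ and $O(T^{-1+\delta})$ on the annulus in \eqref{eq:holder}. Its oscillation on this
annulus is therefore $O(T^{-1/2+\delta})$. Hence $e^{-i\phi}u$ has a limit at infinity, which is zero
since $\|u\|_*<\infty$. Both claims follow.
\end{proof}

The next result removes the loss $\jp x^\delta$. It uses the fact that a real potential changes only
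the phase of the profile.

\begin{proposition}\label{prop:transport}
Let $u$ be as in Lemma~\ref{lem:holder}, and suppose that
$$
m(D)u=c(\hat x)|x|^{-1}W(x)u+g,
$$
where $g$ is a finite sum of remainders and nontrivial waves. Suppose that $W$ is real, that
$|W|\lesssim1$, and that \eqref{eq:holder} holds with $W$ in place of $\gamma$. Then
\begin{equation}\label{eq:transport}
\Bigl|\gamma(r'\omega)\exp\Bigl(-i\int_r^{r'}W(s\omega)\frac{ds}s\Bigr)-\gamma(r\omega)\Bigr|
\lesssim r^{-\frac\sigma2}
\end{equation}
for $1\leq r\leq r'$ and $\omega\in S^1$. If in addition $\lim_{r\to\infty}\gamma(r\omega)=0$ for all
$\omega\in\cB$, then $|u|\lesssim\jp x^{-1/2}w$.
\end{proposition}
\begin{proof}
We first show that, for real $T\geq1$ and $T\leq r\leq2T$,
\begin{equation}\label{eq:integral}
\gamma(r\omega)-\gamma(T\omega)=i\int_T^r(W\gamma)(s\omega)\frac{ds}s+O(T^{-\frac\sigma2}).
\end{equation}
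We may assume that $T$ is large. Let $\ell=T^{3/5}$, and let $\alpha_1$ be the characteristic function
of $[T,r]$ mollified at scale $\ell$. Let $\alpha_2\geq0$ be a standard bump function on $S^1$, centered
at $\omega$, with width $\ell/T$ and integral one. In polar coordinates, set
$$
\zeta(s\theta)=c(\theta)^{-1}s^{-\frac12}\alpha_1(s)\alpha_2(\theta).
$$
Then $|\nabla^a\zeta|\lesssim T^{1/2}\ell^{-1-a}$ for $a=0,1,2$, and $\supp\zeta$ lies in a rectangle with
sides $O(T)$ and $O(\ell)$. We write $m(D)$ as a convolution and expand $\phi$ to second order and
$\zeta$ to first order. Since $m(\nabla\phi)=0$, $v(\nabla\phi)=c(\hat x)\hat x$ and
$\operatorname{div}(c(\hat x)\hat x)=c(\hat x)/|x|$, this gives
$$
e^{-i\phi}m(D)(e^{i\phi}\zeta)=-ic\Bigl(\partial_s+\frac1{2s}\Bigr)\zeta+\mathcal E
=-is^{-\frac12}\alpha_1'\alpha_2+\mathcal E,
$$
where $|\mathcal E|\lesssim T^{1/2}\ell^{-3}\jp{\dist(x,\supp\zeta)}^{-10}$. By Lemma~\ref{lem:holder},
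$\int|u\mathcal E|\lesssim T^{1+\delta}\ell^{-2}=T^{-1/5+\delta}$. As $\alpha_1'$ is the difference of two
bumps of mass one and $(\ell/T)^{1/2}=T^{-1/5}$, we infer from \eqref{eq:holder} that
$$
\int(m(D)u)\,e^{-i\phi}\zeta\,dx=i\bigl(\gamma(T\omega)-\gamma(r\omega)\bigr)+O(T^{-\frac15+\delta}).
$$
In the same way, using $|\gamma|\lesssim T^\delta$,
$$
\int c(\hat x)|x|^{-1}Wu\,e^{-i\phi}\zeta\,dx=\int_T^r(W\gamma)(s\omega)\frac{ds}s+O(T^{-\frac15+2\delta}).
$$
A remainder, tested against $e^{-i\phi}\zeta$, gives $O(T^{-3/2+\delta}\|\zeta\|_2)=O(T^{-4/5+\delta})$.
For a nontrivial wave, $\nabla(\Psi-\phi)=\kappa(\hat x)-k(\hat x)$ never vanishes. Indeed,
$\kappa(\theta)=k(\theta)$ would contradict (F2), as $\kappa'(\theta)\perp\theta$. One integration by
parts therefore gives
$$
\Bigl|\int e^{i(\Psi-\phi)}f\zeta\,dx\Bigr|\lesssim\int\bigl(|\nabla(f\zeta)|+T^{-1}|f\zeta|\bigr)dx
\lesssim T^{-\frac45+\delta}+\ell^{-1}.
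$$
This proves \eqref{eq:integral}.

Let $\tilde\gamma(r)=\gamma(T\omega)+i\int_T^r(W\gamma)(s\omega)\,ds/s$. By \eqref{eq:integral},
$\tilde\gamma(r)-\gamma(r\omega)=O(T^{-\sigma/2})$ and $\tilde\gamma'=iW\tilde\gamma/r+O(T^{-1-\sigma/2})$.
Since $W$ is real, \eqref{eq:transport} follows for $r'\leq2r$. The general case follows by summing over
dyadic intervals.

For the last claim, let $r\geq1$ and $s=\min\{r,\vartheta(\omega)^{-2}\}$, so that $s^{-\sigma/2}$ is
comparable to $w(r\omega)$. By \eqref{eq:transport}, it suffices to show
$|\gamma(s\omega)|\lesssim s^{-\sigma/2}$. This is clear if $s=1$. Otherwise there is $\omega_0\in\cB$ with
$|\omega-\omega_0|\leq s^{-1/2}$. Letting $r'\to\infty$ in \eqref{eq:transport} gives
$|\gamma(s\omega_0)|\lesssim s^{-\sigma/2}$, and \eqref{eq:holder} gives
$|\gamma(s\omega)-\gamma(s\omega_0)|\lesssim s^{\delta-1/4}\leq s^{-\sigma/2}$.
\end{proof}

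\section{Existence of solutions in the periodic and asymptotically periodic setting}\label{sec:existence}
In this section, we study
\begin{equation}\label{eq:general}
-\Delta u+V(x)u-\lambda u=Q(x)u^3+f_0(x,u),\qquad x\in\R^2,
\end{equation}
with $V$ and $Q$ real, bounded and $\Z^2$-periodic. The real function $f_0$ need not be periodic. We
assume that it is measurable in $x$, odd in $u$, continuous in $u$ uniformly with respect to $x$, and that
\begin{equation}\label{eq:f0}
|f_0(x,u)|\leq C\bigl(|u|^5+\jp x^{-1}|u|^3\bigr)\quad\text{for }|u|\leq1.
\end{equation}
Since our solutions are small, we may assume that \eqref{eq:f0} holds for all $u$. For $\omega\in S^1$, set
$$
\mu_{jj'}(\omega)=\frac{n_{jj'}}{c_j(\omega)}\int_\Omega
Q(y)\,|\psi_j(y,k_j(\omega))|^2\,|\psi_{j'}(y,k_{j'}(\omega))|^2\,dy,
$$
where $n_{jj}=3$ and $n_{jj'}=6$ for $j\neq j'$.

\begin{theorem}\label{thm:main}
Assume {\rm(F1)} and {\rm(F2)}, and let $\cW$ be any space of real Herglotz waves of dimension
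$2n|\cB|+1$. There are $\eps_0,C>0$ such that for every $0<\eps<\eps_0$, equation \eqref{eq:general} has
a real strong solution $u\in W^{2,q}(\R^2)$, $4<q<\infty$, with the following properties.
\begin{itemize}
\item[(i)] $u$ satisfies \eqref{eq:size}, and $\|u-\varphi\|_\infty\leq C\eps^3$ for some $\varphi\in\cW$.
\item[(ii)] There are $A_1,\dots,A_n\in C(S^1,\C)$, vanishing on $\cB$ and not all identically zero,
such that, with $\theta_j=\sum_{j'}\mu_{jj'}|A_{j'}|^2$ and for $|x|\geq2$,
$$
\Bigl|u(x)-\frac2{|x|^{\frac12}}\re\sum_{j=1}^nA_j(\hat x)\,e^{i\theta_j(\hat x)\log|x|}\,
\psi_j(x,k_j(\hat x))\Bigr|\leq C\eps|x|^{-\frac23}.
$$
\end{itemize}
\end{theorem}

If $\cB=\varnothing$, then $\cW$ is an arbitrary line, so every real Herglotz wave is the leading term of
a family of solutions. By Lemma~\ref{lem:examples}, Theorem~\ref{thm:main} implies
Theorems~\ref{thm:helmholtz} and~\ref{thm:potential}. For $V=0$ we have $c_1=2\sqrt\lambda$, and hence
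$\mu_{11}=3Q_0/(2\sqrt\lambda)$.

As in \eqref{eq:U}, we set
$$
N(U)=Q\,(3|U|^2U+U^3)+\tfrac12f_0(\cdot,2\re U).
$$
For $u=2\re U$, the right-hand side of \eqref{eq:general} equals $2\re N(U)$. We first solve, for
$\rho\geq2$, the truncated equation
\begin{equation}\label{eq:truncated}
F=ih+\eta_1(x/\rho)\,N(\mR F).
\end{equation}

For $F\in Y$, let $u_j=R_jP_j^*F$ and let $\gamma_j=|x|^{1/2}e^{-i\phi_j}u_j$ be its profile. Then
$m_j(D)u_j=P_j^*F$, and $\|u_j\|_*<\infty$ by Lemma~\ref{lem:basic}(i). If $\|F\|_Y\leq1$, then $P_j^*F$
is a remainder with $G=\jp x^{-3/2}$. So Propositions~\ref{prop:resolvent} and~\ref{prop:transport}
apply with $W=0$. They show that $\gamma_j^\infty(F,\omega):=\lim_{r\to\infty}\gamma_j(r\omega)$ exists
and is a bounded linear functional of $F$. They also show that, on
$$
Y_0=\{F\in Y:\ \gamma_j^\infty(F,\omega)=0\text{ for all }j\text{ and all }\omega\in\cB\},
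$$
the norm
$$
\|F\|_X=\bigl\|\jp x^{\frac32}F\bigr\|_\infty
+\sum_j\Bigl(\bigl\|\jp x^{\frac12}w^{-1}u_j\bigr\|_\infty+[\nabla_{\phi_j}u_j]\Bigr)
$$
satisfies $\|F\|_X\lesssim\|F\|_Y$. The real codimension of $Y_0$ in $Y$ is at most $2n|\cB|$. The
following a priori estimate is uniform in $\rho$.

\begin{proposition}\label{prop:apriori}
Let $h\in Y$, and let $F\in Y_0$ solve \eqref{eq:truncated} with $\|F\|_X\leq\eps\leq1$. Then
\begin{equation}\label{eq:apriori}
\|F\|_X\lesssim M:=\|h\|_Y+\eps^3,\qquad|R_jP_j^*(F-ih)|\lesssim\eps^3\jp x^{-\frac12+\delta},
\end{equation}
and $\|\mR(F-ih)\|_\infty\lesssim\eps^3$. Moreover,
\begin{equation}\label{eq:U0}
\mR F=\sum_jp_j(x,k_j(\hat x))\,u_j+O(\eps\jp x^{-1+\delta}),
\end{equation}
and $\gamma_j/M$ satisfies \eqref{eq:transport} with
$$
W=W_j:=\eta^\rho\sum_{j'}\mu_{jj'}(\hat x)|\gamma_{j'}|^2,\qquad
\eta^\rho(x):=\eta_1(x/\rho)-\eta_1(x).
$$
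\end{proposition}
\begin{proof}
The weight $G=\jp x^{-3/2}+\eps^{-1}\sum_j(\nabla_{\phi_j}u_j)^\sharp$ is admissible, and the amplitudes
$z_j=e^{-i\phi_j}u_j$ satisfy
\begin{equation}\label{eq:z}
|z_j|\leq\eps\jp x^{-\frac12}w,\qquad|\nabla z_j|\leq\eps G.
\end{equation}
Let $U=\mR F$ and $U_0=\sum_jp_j(x,k_j(\hat x))e^{i\phi_j}z_j$. By locality,
$|SF|\lesssim\eps\jp x^{-3/2}$ and $|U|+|U_0|\lesssim\eps\jp x^{-1/2}$. Lemma~\ref{lem:freeze} with
$K=P_j$ gives $U=U_0+O(\eps G)$, and \eqref{eq:U0} follows from \eqref{eq:G}. Using \eqref{eq:f0}, we obtain
$$
F-ih=\eta^\rho Q\,(3|U_0|^2U_0+U_0^3)+O(\eps^3\jp x^{-1}G).
$$
The main term is a finite sum of functions $e^{i(\phi_{j_1}\pm\phi_{j_2}+\phi_{j_3})}b(x,\hat x)f(x)$.
Here $b(\cdot,\omega)$ is bounded, periodic and smooth in $\omega$, and $f$ equals
$\eta^\rho z_{j_1}z_{j_2}z_{j_3}$ or $\eta^\rho z_{j_1}\overline{z_{j_2}}z_{j_3}$. By \eqref{eq:z},
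$f/\eps^3$ satisfies \eqref{eq:wave}.

We apply Lemma~\ref{lem:freeze} with $K=P_j^*$, and then \eqref{eq:Pstar}, in which only finitely many $l$
occur. It follows that $\eps^{-3}P_j^*(F-ih)$ is the sum of a remainder and a fixed finite number of
waves. These terms are integrable, since $F-ih$ and the waves have compact support. By
\eqref{eq:Pstar}, the trivial waves in $P_j^*(F-ih)$ add up to
$$
\eta^\rho c_j(\hat x)\sum_{j'}\mu_{jj'}(\hat x)|u_{j'}|^2u_j=c_j(\hat x)|x|^{-1}W_ju_j.
$$

Proposition~\ref{prop:resolvent} now gives
$$
[\nabla_{\phi_j}R_jP_j^*(F-ih)]\lesssim\eps^3\quad\text{and}\quad[\nabla_{\phi_j}u_j]\lesssim M.
$$
The second bound in \eqref{eq:apriori} follows from Lemma~\ref{lem:holder}. Together with
$|F-ih|\lesssim\eps^3\jp x^{-3/2}$, it implies $\|\mR(F-ih)\|_\infty\lesssim\eps^3$. The function $W_j$ is
real. Since $\|F\|_X\leq1$, it is uniformly bounded and satisfies \eqref{eq:holder}, by
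Lemma~\ref{lem:holder}. Hence Proposition~\ref{prop:transport} applies to $u_j/M$. It yields
\eqref{eq:transport} and, because $F\in Y_0$, the bound $|u_j|\lesssim M\jp x^{-1/2}w$. Finally
$|F|\lesssim M\jp x^{-3/2}$, and therefore $\|F\|_X\lesssim M$.
\end{proof}

We need the Borsuk--Ulam theorem in the following well-known form.

\begin{lemma}\label{lem:borsuk}
Let $\mathcal L:Z\to Z'$ be a Fredholm operator of positive index between real Banach spaces, and let
$\mathcal K:Z\to Z'$ be odd, continuous and compact. Then $\mathcal L-\mathcal K$ has a zero on every
sphere centered at $0$.
\end{lemma}
\begin{proof}
Adding an operator of finite rank to both $\mathcal L$ and $\mathcal K$, we may assume that $\mathcal L$
is onto. Let $J$ be a bounded right inverse. Then $J(\mathcal L-\mathcal K)$ is an odd compact
perturbation of the identity with values in the proper closed subspace $J(Z')$. If it had no zero on the
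sphere, its Leray--Schauder degree would be odd by Borsuk's theorem \cite[\S8]{deimling}. Its range would
then contain a neighborhood of $0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:resolvent}, there is a linear map $\varphi\mapsto h_\varphi$ from $\cW$ to the real
functions in $Y$ with $\varphi=2\re\mR(ih_\varphi)$. From now on, constants may depend on this map.

{\bf Step 1: the truncated problem.} Fix $\rho\geq2$, and regard $Z'=L^\infty(B_{2\rho},\C)$ as a real
subspace of $Y$. Let
$$
Z=\{(F',\varphi)\in Z'\times\cW:\ F:=F'+ih_\varphi\in Y_0\}.
$$
The projection $\mathcal L(F',\varphi)=F'$ is a Fredholm operator from $Z$ to $Z'$ of index at least
$\dim\cW-2n|\cB|=1$. The map $\mathcal K(F',\varphi)=\eta_1(x/\rho)N(\mR F)$ is odd and continuous. It is
compact, since $\mR$ maps $Y$ boundedly into $H^2(B_{2\rho})$ by elliptic regularity. With a constant
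$C_1\geq1$ to be chosen, we equip $Z$ with the equivalent norm
$$
\max\bigl\{\|2\re\mR F\|_\infty,\ C_1^{-1}\|F\|_X,\ \tfrac12\|\varphi\|_\infty\bigr\}.
$$
Lemma~\ref{lem:borsuk} gives a solution of \eqref{eq:truncated}, with $h=h_\varphi$, for which this
maximum equals $\eps$. If $C_1\eps\leq1$, Proposition~\ref{prop:apriori} shows that
$$
\|F\|_X\leq C_0(2\eps+C_1^3\eps^3)\quad\text{and}\quad\|2\re\mR F-\varphi\|_\infty\leq C_0C_1^3\eps^3,
$$
with $C_0\geq1$ independent of $\rho$, $\eps$ and $C_1$. We choose $C_1=3C_0$. For $\eps<\eps_0$, with
$\eps_0$ independent of $\rho$, we obtain $\|F\|_X<C_1\eps$ and $\|\varphi\|_\infty<2\eps$. Consequently,
$\|2\re\mR F\|_\infty=\eps$.

{\bf Step 2: the limit $\rho\to\infty$.} The functions $\mR F$ and $u_j$ from Step 1 are
$O(\eps\jp x^{-1/2})$, uniformly in $\rho$. They are equicontinuous, the former by elliptic regularity
and the latter because $\supp\widehat u_j\subset\supp\chi_j$. Along a sequence $\rho\to\infty$, they
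therefore converge uniformly, and the waves $\varphi$ converge in $\cW$. We denote the limits by $U$,
$u_j$ and $\varphi$. Then
$$
(H-\lambda)U=N(U)+ih_\varphi.
$$
Since $h_\varphi$ is real, $u=2\re U$ solves \eqref{eq:general}, and it satisfies (i). As
$|u|+|\Delta u|\lesssim\jp x^{-1/2}$, we have $u\in W^{2,q}(\R^2)$ for $4<q<\infty$.

{\bf Step 3: the far field.} The pointwise estimates of Proposition~\ref{prop:apriori} pass to the limit.
In particular, $|\gamma_j|\lesssim\eps w$, and $\gamma_j/\eps$ satisfies \eqref{eq:transport} for $r\geq2$
with $W_j=\sum_{j'}\mu_{jj'}|\gamma_{j'}|^2$. Hence $|\gamma_j(r\omega)|$ converges as $r\to\infty$, with
error $O(\eps r^{-\sigma/2})$. It follows that $W_j(r\omega)=\theta_j(\omega)+O(\eps^2r^{-\sigma/2})$ for
a continuous function $\theta_j$. Using \eqref{eq:transport} once more, we find continuous functions
$A_j$ with
$$
\gamma_j(r\omega)\,e^{-i\theta_j(\omega)\log r}=A_j(\omega)+O(\eps r^{-\frac\sigma2}).
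$$
They vanish on $\cB$, and $\theta_j=\sum_{j'}\mu_{jj'}|A_{j'}|^2$. The expansion in (ii) now follows from
\eqref{eq:U0}, since $\frac12+\frac\sigma2>\frac23$.

It remains to show that some $A_j$ is nonzero. By \eqref{eq:apriori} and by \eqref{eq:transport}, applied
both to $\gamma_j$ and to the profile of $R_jP_j^*(ih_\varphi)$,
$$
|A_j(\omega)|=|\gamma_j^\infty(ih_\varphi,\omega)|+O(\eps r^{-\frac\sigma2}+\eps^3r^\delta)
\quad\text{for all }r\geq2.
$$
For $r=1/\eps$ the error is $o(\eps)$, while $\|\varphi\|_\infty=\eps+O(\eps^3)$. It therefore suffices to
check that the linear map $\varphi\mapsto(\gamma_j^\infty(ih_\varphi,\cdot))_j$ is injective on $\cW$. If
$\varphi$ lies in its kernel, then $R_jP_j^*(ih_\varphi)=O(\jp x^{-2/3})$ for all $j$. By locality, the
same bound holds for $\varphi$ and for $P_j^*\varphi$. In the notation of \eqref{eq:herglotz},
$$
P_j^*\varphi(x)=\int_{\Gamma_j}g_j(k)e^{ik\cdot x}\,ds(k).
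$$
By the stationary phase formula, this is $o(|x|^{-1/2})$ only if $g_j=0$. Hence $\varphi=0$, and the proof
is complete.
\end{proof}

\begin{remark}
The solutions obtained here are small, unlike the dual solutions of \cite{e-periodic}, and no
uniqueness is claimed. Two cases remain open. At the frequencies excluded in Theorem~\ref{thm:helmholtz},
the function $d$ in the proof of Proposition~\ref{prop:resolvent} has a double zero. At an inflection
point of a nonconvex Fermi curve, linear waves decay more slowly than $|x|^{-1/2}$. In both situations,
our argument would need the far field to vanish to a higher order than one derivative of the profile can
detect.
\end{remark}

\begin{thebibliography}{99}

\bibitem{agmon-hormander} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential
equations with simple characteristics, \emph{J. Analyse Math.} 30 (1976), 1--38.

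\bibitem{deimling} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{e-plane} G. Ev\'equoz, Existence and asymptotic behavior of standing waves of the nonlinear
Helmholtz equation in the plane, \emph{Analysis (Berlin)} 37 (2017), 55--68.

\bibitem{e-periodic} G. Ev\'equoz, On the periodic and asymptotically periodic nonlinear Helmholtz
equation, \emph{Nonlinear Anal.} 152 (2017), 88--101.

\bibitem{ew-real} G. Ev\'equoz and T. Weth, Real solutions to the nonlinear Helmholtz equation with local
nonlinearity, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 359--388.

\bibitem{ew-dual} G. Ev\'equoz and T. Weth, Dual variational methods and nonvanishing for the nonlinear
Helmholtz equation, \emph{Adv. Math.} 280 (2015), 690--728.

\bibitem{ghs} J. Gell-Redman, A. Hassell and J. Shapiro, Regularity of the scattering matrix for nonlinear
Helmholtz eigenfunctions, arXiv:2012.12505.

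\bibitem{ghsz} J. Gell-Redman, A. Hassell, J. Shapiro and J. Zhang, Existence and asymptotics of nonlinear
Helmholtz eigenfunctions, \emph{SIAM J. Math. Anal.} 52 (2020), 6180--6221.

\bibitem{gilbarg-trudinger} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, 2nd ed., Springer, 1983.

\bibitem{gutierrez} S. Guti\'errez, Non trivial $L^q$ solutions to the Ginzburg--Landau equation,
\emph{Math. Ann.} 328 (2004), 1--25.

\bibitem{hmv} A. Hassell, R. Melrose and A. Vasy, Spectral and scattering theory for symbolic potentials
of order zero, \emph{Adv. Math.} 181 (2004), 1--87.

\bibitem{hayashi-naumkin} N. Hayashi and P. I. Naumkin, Asymptotics for large time of solutions to the
nonlinear Schr\"odinger and Hartree equations, \emph{Amer. J. Math.} 120 (1998), 369--389.

\bibitem{ifrim-tataru} M. Ifrim and D. Tataru, Testing by wave packets and modified scattering in
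nonlinear dispersive pde's, arXiv:2204.13285.

\bibitem{kato} T. Kato, Growth properties of solutions of the reduced wave equation with a variable
coefficient, \emph{Comm. Pure Appl. Math.} 12 (1959), 403--425.

\bibitem{kirsch-simon} W. Kirsch and B. Simon, Comparison theorems for the gap of Schr\"odinger operators,
\emph{J. Funct. Anal.} 75 (1987), 396--410.

\bibitem{kuchment} P. Kuchment, An overview of periodic elliptic operators, \emph{Bull. Amer. Math. Soc.}
53 (2016), 343--414.

\bibitem{m-periodic} R. Mandel, The limiting absorption principle for periodic differential operators and
applications to nonlinear Helmholtz equations, \emph{Comm. Math. Phys.} 368 (2019), 799--842.

\bibitem{m-uncountable} R. Mandel, Uncountably many solutions for nonlinear Helmholtz and curl-curl
equations with general nonlinearities, arXiv:1811.08168.

\bibitem{mmp} R. Mandel, E. Montefusco and B. Pellacci, Oscillating solutions for nonlinear Helmholtz
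equations, \emph{Z. Angew. Math. Phys.} 68 (2017), Art. 121.

\bibitem{pankov} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic
crystals, \emph{Milan J. Math.} 73 (2005), 259--287.

\bibitem{shatah} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations,
\emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

\end{thebibliography}

\end{document}
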